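\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Db}{\operatorname{D}^{\mathrm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{R\mathcal{H}om}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Fano visitors in codimension one and Calabi--Yau double covers}
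\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the derived category of a smooth projective $n$-fold $X$ embeds into that of an $(n+1)$-fold which has an anticanonical divisor with canonical singularities. We prove that $X$ then has a double cover with canonical singularities and trivial canonical class. As a consequence, only rational surfaces have Fano hosts of dimension three, and the surfaces of Barlow, Dolgachev and Krah, which carry phantoms, have no such host.
\end{abstract}

\maketitle

\section{Introduction}

Bondal asked whether every smooth projective variety $X$ admits a fully faithful functor $\Db(X)\to\Db(Y)$ with $Y$ a smooth Fano variety. One then calls $X$ a \textsf{Fano visitor} and $Y$ a \textsf{Fano host}. Kiem, Kim, Lee and Lee \cite{KKLL} constructed hosts for all smooth complete intersections. They also raised the problem of finding the \textsf{Fano dimension} of $X$, the smallest dimension of a host.

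The general lower bound, due to Kiem and Lee \cite{KL}, is Hodge-theoretic: an $n$-fold with a nonzero holomorphic $n$-form has Fano dimension at least $n+2$. This says nothing about surfaces with $p_g=0$. Among these are the surfaces known to carry phantom categories, such as the determinantal Barlow surfaces \cite{BBKS}, certain Dolgachev surfaces \cite{CL}, and Krah's blow-up of $\PP^2$ in ten general points \cite{Kra}. The last of these has a Fano host of dimension four, and it is asked in \cite[Problem 21]{EHKMPS} whether a phantom can occur on a Fano threefold. The general Enriques surface also has a host of dimension four \cite{Tuf}.

In this paper we give an obstruction to hosts of dimension $n+1$ which needs no holomorphic forms on $X$. The host need not be Fano.

\begin{Theorem}\label{Thm:main}
Let $X$ and $Y$ be smooth projective varieties of dimensions $n\geq1$ and $n+1$, and let $\Phi:\Db(X)\to\Db(Y)$ be fully faithful. Suppose that $|-K_Y|$ has an irreducible normal member with canonical singularities. Then there is a nonzero section $b\in H^0(X,\omega_X^{-2})$ such that the double cover
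\[
X'=\operatorname{Spec}_X(\cO_X\oplus\omega_X)
\]
defined by $b$ is normal, has canonical singularities, and satisfies $\omega_{X'}\simeq\cO_{X'}$.
\end{Theorem}

The hypothesis on $Y$ holds for all Fano threefolds and fourfolds, and for every Fano variety of dimension at least two whose anticanonical system is base point free. For threefolds we obtain the following.

\begin{Theorem}\label{Thm:surfaces}
Let $S$ be a smooth projective surface with a Fano host $Y$ of dimension three. Then $S$ is rational, the system $|-2K_S|$ has a reduced member, and $\rho(S)\leq\rho(Y)\leq10$.
\end{Theorem}

Thus every irrational surface has Fano dimension at least four, and Krah's surface has Fano dimension exactly four. These results settle neither Bondal's question nor the question on phantoms. For the latter, they show that none of the three types of surfaces above can be used to put a phantom on a Fano threefold by embedding its derived category.

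We restrict the images of the points of $X$ to an anticanonical divisor of $Y$ and study their endomorphisms. The link between this restriction and the Serre functor is well known; see Seidel \cite{Sei} and Addington \cite{Add}. Pirozhkov \cite{Pir} used it to study admissible subcategories on del Pezzo surfaces. We also use differential forms built from traces of Atiyah classes, as in \cite{Muk,BF,KM}. Our main observation is that such a trace must vanish on nilpotent endomorphisms, whereas in codimension one Serre duality prevents it from vanishing on any non-scalar endomorphism.

Section \ref{sec:back} collects the background on Fourier--Mukai kernels and traces. In Section \ref{sec:cover} we construct the double cover. In Section \ref{sec:proofs} we control its singularities and prove both theorems.

\section{Background}\label{sec:back}

We work over $\C$. Varieties are connected, although the cover $X'$ is allowed to be disconnected. We write $\Db(Z)$ for the bounded derived category of coherent sheaves on $Z$. All functors are $\C$-linear and exact, and all restrictions of complexes are derived.

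\subsection{Fourier--Mukai kernels}\label{sec:FM}

Let $\Phi:\Db(X)\to\Db(Y)$ be a fully faithful functor between smooth projective varieties. By Orlov's theorem \cite[Theorem 5.14]{Huy}, it has a kernel $\cP\in\Db(X\times Y)$. For $x\in X$, the restriction of $\cP$ to $\{x\}\times Y$ is $\cP_x=\Phi(\cO_x)$. Hence
\begin{equation}\label{eq:points}
\Ext^*(\cP_x,\cP_x)\simeq\textstyle\bigwedge^*T_xX,\qquad
\RHom(\cP_x,\cP_{x'})=0\quad\text{for }x\neq x',
\end{equation}
where the first isomorphism is one of graded algebras.

The kernel also induces an injective map $H^*(X,\C)\to H^*(Y,\C)$. This map preserves the difference $p-q$ of the Hodge types. It also preserves the \textsf{Mukai pairing}
\[
\langle v,w\rangle=\int e^{c_1/2}\,v^\vee w,\qquad v^\vee=\sum_j(\sqrt{-1})^{\,j}v_j,
\]
where $v_j$ is the component of $v$ of degree $j$. We refer to \cite[\S5.2]{Huy} and \cite{CW}.

\subsection{Kodaira--Spencer classes}\label{sec:KS}

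Let $U$ be smooth and affine, let $Z$ be projective, and let $F$ be a perfect complex on $U\times Z$. A vector field $\xi$ on $U$ defines an extension of $\cO_U$-bimodules
\[
0\to\cO_U\to J_\xi\to\cO_U\to0.
\]
Here $J_\xi=\cO_U^{\oplus2}$ as a left module, and $(m,m')f=(fm+\xi(f)m',fm')$. Tensoring this extension with $F$ gives the \textsf{Kodaira--Spencer class}
\[
\kappa_F(\xi)\in\Ext^1(F,F).
\]
It is the contraction of the Atiyah class of $F$ with $\xi$. We use the following standard properties; see \cite{BF} and, for the last one, \cite[\S4]{Bri}.
\begin{enumerate}
\item The class $\kappa_F(\xi)$ is $\cO_U$-linear in $\xi$ and graded-commutes with all morphisms. In particular, these classes anticommute with one another.
\item It is compatible with pullback in $Z$, with \'etale pullback in $U$, and with the functors $Rp_*(q^*G\otimes-)$. Here $p,q$ are the projections to $U,Z$, and $G$ is perfect on $Z$.
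\item If $F$ is the restriction of the kernel $\cP$ to $U\times Y$, then the restriction of $\kappa_F(\xi)$ to $\{x\}\times Y$ is, up to sign, the image of $\xi(x)\in\Ext^1(\cO_x,\cO_x)$ under $\Phi$.
\end{enumerate}

The next lemma is a version of an argument of Bridgeland \cite[\S5]{Bri}.

\begin{Lemma}\label{Lem:KS}
Let $x\in U$. Suppose that $F_x\neq0$ and that $\RHom(F_x,F_{x'})=0$ for all $x'\neq x$. If $\kappa_F(\xi)=0$, then $\xi(x)=0$.
\end{Lemma}

\begin{proof}
By base change, the support of $G=Rp_*\sHom(q^*F_x,F)$ is exactly $\{x\}$. By (2), we have $\kappa_G(\xi)=0$. Let $H$ be a nonzero cohomology sheaf of $G$. The sequence
\[
0\to H\to J_\xi\otimes H\to H\to0
\]
then splits. So there is a $\C$-linear operator $\nabla$ on $H$ with $\nabla(fh)=f\nabla h+\xi(f)h$. It follows that the annihilator $I$ of $H$ satisfies $\xi(I)\subseteq I$.

Suppose that $\xi(x)\neq0$. Choose $f\in\mathfrak m_x$ such that $\xi(f)$ is a unit at $x$, and let $k\geq1$ be minimal with $f^k\in I$. Then $kf^{k-1}\xi(f)\in I$. As $H$ is supported at $x$, this gives $f^{k-1}\in I$, a contradiction.
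\end{proof}

\subsection{Traces and differential forms}\label{sec:traces}

A perfect complex $F$ has trace maps $\Tr:\Ext^i(F,F)\to H^i(\cO)$, and these commute with pullback. We need their additivity in the following form.

\begin{Theorem}[{\cite[Chapitre V, \S3.7]{Ill}}]\label{Thm:Illusie}
Let $F$ be a complex with a finite filtration whose graded pieces are perfect. If $f:F\to F[i]$ is a morphism in the filtered derived category, then $\Tr(f)=\sum_j\Tr(\operatorname{gr}_jf)$.
\end{Theorem}

\begin{Definition}
In the setting of \S\ref{sec:KS}, suppose that $\dim U=n$. For $a\in\Hom(F,F)$, define $\tau_F(a)\in H^0(U,\omega_U)\otimes H^n(Z,\cO_Z)$ by
\[
\tau_F(a)(\xi_1,\dots,\xi_n)=\Tr\bigl(a\,\kappa_F(\xi_1)\cdots\kappa_F(\xi_n)\bigr).
\]
\end{Definition}

By (1), this expression is alternating and $\cO_U$-multilinear. It is local on $U$, so $\tau_F(a)$ is also defined when $U$ is not affine.

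\begin{Lemma}\label{Lem:trace}
Suppose that $Z$ has rational singularities.
\begin{enumerate}
\item[(i)] If $a$ is nilpotent, then $\tau_F(a)=0$.
\item[(ii)] The form $\tau_F(1)$ extends to a regular form on every smooth projective compactification $\overline U$ of $U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A resolution $\widetilde Z\to Z$ induces an isomorphism on $H^n(\cO)$, and $\tau$ commutes with pullback to $U\times\widetilde Z$. We may therefore assume that $Z$ is smooth. Every coherent sheaf on $U\times Z$ is then perfect.

(i) Put $\eta_F=\kappa_F(\xi_1)\cdots\kappa_F(\xi_n)$. This morphism is obtained by tensoring $F$ with an extension of flat bimodules. Hence it lifts to the filtered derived category for any finite filtration on $F$, and its graded pieces are the morphisms $\eta_{\operatorname{gr}_jF}$.

Give $F$ its filtration by truncations. This filtration is functorial, so $a$ lifts as well. By Theorem \ref{Thm:Illusie}, it suffices to treat the case where $F$ is a sheaf. Now filter $F$ by the subsheaves $\ker(a^j)$. The endomorphism $a$ is zero on the graded pieces, so a second application of Theorem \ref{Thm:Illusie} gives $\Tr(a\eta_F)=0$.

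(ii) Extend $F$ to a bounded complex of coherent sheaves $\overline F$ on $\overline U\times Z$. This complex is perfect, and $\tau_{\overline F}(1)$ is the required extension.
\end{proof}

\subsection{Anticanonical divisors}

We recall two results on Fano varieties of small dimension.

\begin{Theorem}[Shokurov \cite{Sho}, Kawamata {\cite[Theorem 5.2]{Kaw}}]\label{Thm:elephant}
A smooth Fano threefold has a smooth anticanonical divisor. A smooth Fano fourfold has a normal anticanonical divisor with canonical singularities.
\end{Theorem}

These divisors are ample, hence connected, and therefore irreducible.

\begin{Theorem}[Mori--Mukai \cite{MM}]\label{Thm:MM}
A smooth Fano threefold has Picard number at most $10$. Equality holds only for the product of $\PP^1$ with a del Pezzo surface of degree one.
\end{Theorem}

\section{The double cover attached to an anticanonical divisor}\label{sec:cover}

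Let $X$, $Y$ and $\Phi$ be as in Theorem \ref{Thm:main}, and let $\cP$ be the kernel of $\Phi$. Fix a section $s\in H^0(Y,\omega_Y^{-1})$ whose zero locus $D$ is irreducible and normal with canonical singularities. Then $D$ has rational singularities and $\omega_D\simeq\cO_D$. We fix an isomorphism $H^n(D,\cO_D)\simeq\C$.

Let $\cK$ be the restriction of $\cP$ to $X\times D$. It is a perfect complex. Writing $p$ for the projections to $X$, we set
\[
\cN=Rp_*\sHom(\cP,\cP\otimes\omega_Y),\quad
\cM=Rp_*\sHom(\cP,\cP),\quad
\cA=Rp_*\sHom(\cK,\cK).
\]
The sequence $0\to\omega_Y\to\cO_Y\to\cO_D\to0$ gives a triangle of perfect complexes
\begin{equation}\label{eq:triangle}
\cN\xrightarrow{\ s\ }\cM\longrightarrow\cA.
\end{equation}

\subsection{The endomorphism algebra}

We first compute $\cH^0(\cA)$.

\begin{Proposition}\label{Prop:algebra}
For every $x\in X$, the restriction map
\[
\Ext^*_Y(\cP_x,\cP_x)\to\Ext^*_D(\cK_x,\cK_x)
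\]
is injective. The sheaf $\cB=\cH^0(\cA)$ is a commutative $\cO_X$-algebra, locally free of rank two. Its fibre at $x$ is $\Hom(\cK_x,\cK_x)$, and $\cB/\cO_X\simeq\cH^1(\cN)$.
\end{Proposition}

\begin{proof}
We proceed in three steps.

\emph{Step 1: The complexes $\cM$ and $\cN$.} Serre duality on $Y$ gives
\begin{equation}\label{eq:Serre}
\Ext^i(\cP_x,\cP_{x'}\otimes\omega_Y)\simeq\Ext^{n+1-i}(\cP_{x'},\cP_x)^\vee.
\end{equation}
The dual of an exterior algebra is free of rank one over that algebra. So by \eqref{eq:points}, the module $\Ext^*(\cP_x,\cP_x\otimes\omega_Y)$ is free over $\bigwedge^*T_xX$ on one generator, which has degree one. This is where we use $\dim Y=n+1$.

In particular, the cohomology of the fibres of $\cM$ and $\cN$ has constant dimension in each degree. Hence their cohomology sheaves are locally free and commute with base change. We have $\cH^0(\cM)=\cO_X$ and $\cH^0(\cN)=0$, while $\cH^1(\cN)$ is a line bundle. By property (3) of \S\ref{sec:KS}, the map $\kappa_{\cP}:T_X\to\cH^1(\cM)$ is an isomorphism.

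\emph{Step 2: The map $s$ vanishes on $\cH^1(\cN)$.} For $x\neq x'$, equations \eqref{eq:points} and \eqref{eq:Serre} show that both $\RHom(\cP_x,\cP_{x'})$ and $\RHom(\cP_x,\cP_{x'}\otimes\omega_Y)$ vanish. Thus $\RHom_D(\cK_x,\cK_{x'})=0$. Moreover $\Hom(\cP_x,\cP_x\otimes\omega_Y)=0$, so the identity of $\cP_x$ has nonzero restriction to $D$. Hence $\cK_x\neq0$, and Lemma \ref{Lem:KS} applies to $\cK$ at every point.

Take a section of $\cH^1(\cN)$ over an affine open set $U$. Its image in $\cH^1(\cM)$ is $\kappa_{\cP}(\xi)$ for some vector field $\xi$ on $U$. By \eqref{eq:triangle}, the class $\kappa_{\cK}(\xi)$ is zero in
\[
H^0(U,\cH^1(\cA))=\Ext^1_{U\times D}(\cK,\cK).
\]
Lemma \ref{Lem:KS} now gives $\xi=0$.

\emph{Step 3: Conclusion.} Multiplication by $s$ is a map of $\bigwedge^*T_xX$-modules
\[
\Ext^*(\cP_x,\cP_x\otimes\omega_Y)\to\Ext^*(\cP_x,\cP_x).
\]
By Step 2 it kills the generator, so it is zero. This proves the injectivity statement. It also shows that the cohomology sheaves of $\cA$ are locally free and commute with base change, and it gives an exact sequence
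\begin{equation}\label{eq:B}
0\to\cO_X\to\cB\to\cH^1(\cN)\to0.
\end{equation}
Locally $\cB$ has a basis consisting of $1$ and one further element, so it is commutative.
\end{proof}

\subsection{The trace form}

For an affine open set $U\subseteq X$, we have $\cB(U)=\Hom_{U\times D}(\cK,\cK)$. The construction of \S\ref{sec:traces} therefore gives an $\cO_X$-linear map $\tau=\tau_{\cK}:\cB\to\omega_X$.

\begin{Proposition}\label{Prop:form}
The map $\tau$ induces an isomorphism $\cB/\cO_X\simeq\omega_X$.
\end{Proposition}

\begin{proof}
Fix $x\in X$ and a local frame $\xi_1,\dots,\xi_n$ of $T_X$. Let $c\in\Ext^n_Y(\cP_x,\cP_x)$ be the value at $x$ of $\kappa_{\cP}(\xi_1)\cdots\kappa_{\cP}(\xi_n)$. It generates $\bigwedge^nT_xX$. In the chosen frame, the fibre of $\tau$ at $x$ is the functional
\[
\Hom(\cK_x,\cK_x)\to H^n(D,\cO_D),\qquad a\mapsto\Tr(a\circ c|_D).
\]
By Proposition \ref{Prop:algebra}, we have $c|_D\neq0$. Since $\cK_x$ is perfect and $\omega_D$ is trivial, Serre duality on $D$ shows that this functional is nonzero. Hence $\tau$ is surjective.

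Its value at the identity is the restriction to $D$ of $\Tr(c)\in H^n(Y,\cO_Y)$. Consider the exact sequence
\[
H^n(Y,\cO_Y)\to H^n(D,\cO_D)\to H^{n+1}(Y,\omega_Y).
\]
The second map is dual to $H^0(Y,\cO_Y)\to H^0(D,\cO_D)$, so it is an isomorphism. The first map is therefore zero, and $\tau(1)=0$. Thus $\tau$ induces a surjection of line bundles $\cB/\cO_X\to\omega_X$, which is an isomorphism.
\end{proof}

The trace of the regular representation of $\cB$ splits \eqref{eq:B}. By Proposition \ref{Prop:form}, the map $\tau$ identifies the trace-free summand with $\omega_X$. The square of a trace-free element in an algebra of rank two is a scalar. Thus
\[
\cB=\cO_X\oplus\omega_X,
\]
with multiplication given by a section $b\in H^0(X,\omega_X^{-2})$.

\begin{Definition}
The \textsf{double cover attached to $(\Phi,D)$} is $\pi:X'=\operatorname{Spec}_X\cB\to X$.
\end{Definition}

\begin{Remark}
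Suppose that $Y=X\times\PP^1$ and that $\Phi$ is the pullback. Then $s=s_0u^2+s_1uv+s_2v^2$ with $s_i\in H^0(X,\omega_X^{-1})$. The cover $X'$ is the Stein factorisation of $D\to X$, and $b$ is a multiple of $s_1^2-4s_0s_2$. In general there need not be a morphism from $D$ to $X$, and $\cB$ takes the place of the direct image of $\cO_D$.
\end{Remark}

\section{Obstructions to hosts of codimension one}\label{sec:proofs}

\subsection{The singularities of the double cover}

So far $b$ could be zero, in which case $X'$ would be everywhere nonreduced. The first part of Lemma \ref{Lem:trace} excludes this, and the second controls the singularities of $X'$.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $U\subseteq X$ be an affine open set on which $\omega_X$ has a generator $\Omega$. Let $z\in\cB(U)$ be the trace-free element with $\tau(z)=\Omega$. Then $z^2=\beta\in\cO(U)$, where $\beta$ is a local equation for $b$.

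If $b=0$, then $z$ is a nilpotent endomorphism of $\cK|_{U\times D}$. Lemma \ref{Lem:trace}(i) gives $\Omega=\tau(z)=0$, which is absurd. Hence $b\neq0$.

Over $U$, the scheme $X'$ is the hypersurface $w^2=\beta$ in $U\times\mathbb A^1$. It is therefore reduced and Gorenstein, and its dualising sheaf is generated by the residue
\[
\Omega'=\frac{\pi^*\Omega}{2w}.
\]
Rescaling $\Omega$ by a unit rescales $w$ by the same unit. So these local generators glue, and $\omega_{X'}\simeq\cO_{X'}$.

Now shrink $U$ so that $\beta$ is invertible, and put $V=\pi^{-1}(U)$. This set is dense in $X'$ and \'etale over $U$. The pullback $\cK_V$ of $\cK$ to $V\times D$ has the idempotent endomorphism
\[
e=\tfrac12(1+w^{-1}z).
\]
Let $F$ be the corresponding direct summand, which is again a perfect complex. The Kodaira--Spencer classes commute with $e$, and $\tau(1)=0$. Hence
\[
\tau_F(1)=\tau_{\cK_V}(e)=\frac{\pi^*\tau(z)}{2w}=\Omega'.
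\]
Let $r:\widetilde X\to X'$ be a projective resolution that is an isomorphism over $V$. We apply Lemma \ref{Lem:trace}(ii) to each component of $V$ and find that $\Omega'$ is regular on $\widetilde X$.

Let $\nu:X^\nu\to X'$ be the normalisation and $\mathfrak c\subseteq\cO_{X'}$ the conductor. Duality for $\nu$ gives
\[
r_*\omega_{\widetilde X}\subseteq\nu_*\omega_{X^\nu}=\mathfrak c\cdot\omega_{X'}\subseteq\omega_{X'}.
\]
The sheaf on the left contains the generator $\Omega'$, so both inclusions are equalities. Thus $\mathfrak c=\cO_{X'}$, and $X'$ is normal. Since a generator of $\omega_{X'}$ is regular on a resolution, the singularities of $X'$ are canonical.
\end{proof}

By moving the divisor $D$ we obtain more sections of $\omega_X^{-2}$.

\begin{Corollary}\label{Cor:uniruled}
Let $X$ be a smooth projective variety of dimension $n\geq2$. Suppose that $X$ has a Fano host $Y$ with $\dim Y\leq n+1$ and $-K_Y$ very ample. Then $h^0(X,\omega_X^{-2})\geq2$, and $X$ is uniruled.
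\end{Corollary}

\begin{proof}
After multiplying $Y$ by a projective space, we may assume that $\dim Y=n+1$. Choose a Lefschetz pencil $(D_t)_{t\in\PP^1}$ in $|-K_Y|$. Each member is connected and has at most one singular point, an ordinary double point. As $n\geq2$, each member is irreducible and normal with canonical singularities.

Carry out the construction of Section \ref{sec:cover} over $X\times\PP^1$. The first map in \eqref{eq:triangle} becomes $\cN\boxtimes\cO(-1)\to\cM\boxtimes\cO$. We obtain an algebra of rank two whose trace-free part is isomorphic to $\omega_X\boxtimes\cO(-1)$. Its multiplication is a section
\[
\mathbf b\in H^0(X,\omega_X^{-2})\otimes H^0(\PP^1,\cO(2)).
\]
By the proof of Theorem \ref{Thm:main}, its restriction to $X\times\{t\}$ is nonzero for every $t$. A binary quadratic form has a root, so this is impossible if $h^0(X,\omega_X^{-2})\leq1$.

It follows that $|-2K_X|$ contains a nonzero effective divisor. Thus $K_X\cdot H^{n-1}<0$ for an ample divisor $H$, and $X$ is uniruled by \cite{MiM}.
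\end{proof}

\subsection{Surfaces in Fano threefolds}

We first record the restrictions that come from cohomology.

\begin{Lemma}\label{Lem:numerical}
Let $S$ be a smooth projective surface with a Fano host $Y$ of dimension three. Then $p_g(S)=q(S)=0$ and $\rho(S)\leq\rho(Y)$.
\end{Lemma}

\begin{proof}
By \S\ref{sec:FM}, the space $H^{2,0}(S)$ embeds into $H^{2,0}(Y)\oplus H^{3,1}(Y)=0$. This is the criterion of \cite{KL}.

The odd cohomology of $Y$ is $H^3(Y,\C)$, and the Mukai pairing is skew-symmetric on it. On the other hand, for $u\in H^1(S,\C)$ and $v\in H^3(S,\C)$ we have
\[
\langle u,v\rangle=\langle v,u\rangle=\sqrt{-1}\int_Suv.
\]
Since the pairing is preserved, all these integrals vanish. Poincar\'e duality gives $H^1(S,\C)=0$.

Finally, consider the symmetric form $\chi(E,F)+\chi(F,E)$ on the Grothendieck groups. On $S$ it equals $\chi(E,F\cdot(1+[\omega_S]))$. Since $1+e^{K_S}$ is invertible in rational cohomology, the form has rank $\rho(S)+2$. On $Y$ it equals $\chi(E,F\cdot(1-[\omega_Y]))$. Its rank is at most that of multiplication by $K_Y$ on the even cohomology of $Y$, which is at most $1+\rho(Y)+1$. A fully faithful functor preserves $\chi$, so $\rho(S)\leq\rho(Y)$.
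\end{proof}

These conditions do not exclude the Barlow or Dolgachev surfaces, whose Picard numbers are $9$ and $10$. For them we need the double cover.

\begin{proof}[Proof of Theorem \ref{Thm:surfaces}]
The inequalities follow from Lemma \ref{Lem:numerical} and Theorem \ref{Thm:MM}. By Theorems \ref{Thm:elephant} and \ref{Thm:main}, there is a nonzero section of $\omega_S^{-2}$ defining a normal double cover. Its divisor is therefore reduced.

It remains to prove that $S$ is rational. We know that $p_g=q=0$. If $H^0(S,\omega_S^2)=0$, then Castelnuovo's criterion applies. Otherwise both $\omega_S^2$ and its inverse have sections, so $\omega_S^2\simeq\cO_S$ and $S$ is an Enriques surface.

In that case $\rho(S)=10$, so $Y$ is the product of $\PP^1$ with a del Pezzo surface. Then $Y$ has a full exceptional collection, and $K_0(Y)$ is free. So is its direct summand $K_0(S)$. However, the class $\alpha=[\omega_S]-1$ is nonzero because its determinant is nontrivial. It satisfies $\alpha^2=-2\alpha$ and $\alpha^3=0$, whence $4\alpha=0$. This is a contradiction.
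\end{proof}

\begin{Corollary}\label{Cor:dimension}
Every irrational surface, every rational surface with $K^2<0$, and every Hirzebruch surface $\mathbb F_e$ with $e\geq5$ has Fano dimension at least four. The blow-up of $\PP^2$ in ten general points has Fano dimension exactly four.
\end{Corollary}

\begin{proof}
A host of dimension less than three gives one of dimension three after multiplication by a projective space. So it suffices to apply Theorem \ref{Thm:surfaces}. A rational surface has $\rho=10-K^2$, which settles the first two cases.

Let $\sigma\subset\mathbb F_e$ be the negative section. We have $-2K\cdot\sigma=2(2-e)$, so every member of $|-2K|$ contains $\sigma$ with multiplicity at least $2(e-2)/e$. For $e\geq5$ this exceeds one, and no member is reduced.

The blow-up of ten general points embeds in $\PP^4$ as a Bordiga surface. The blow-up of $\PP^4$ along it is Fano, and is a host by Orlov's blow-up formula; see \cite[Problem 21]{EHKMPS}.
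\end{proof}

Theorems \ref{Thm:elephant} and \ref{Thm:main} give the following result one dimension higher, again after multiplying the host by a projective space if necessary.

\begin{Theorem}
A smooth projective threefold $X$ of Fano dimension at most four has a double cover with canonical singularities and trivial canonical class, defined by a nonzero section of $\omega_X^{-2}$. In particular, every threefold of positive Kodaira dimension has Fano dimension at least five.
\end{Theorem}

\begin{Remark}
If $\dim Y=n+c$, the generator in Step 1 of Proposition \ref{Prop:algebra} has degree $c$. For $c\geq2$ the objects $\cK_x$ have only scalar endomorphisms, and no double cover arises. Indeed, Theorem \ref{Thm:main} fails for $c=2$: a curve of genus two is hosted by an intersection of two quadrics in $\PP^5$ \cite{BO}.
\end{Remark}

\end{document}
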